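\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{emp}[theorem]{}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\ideala}{\mathfrak{a}}
\newcommand{\idealb}{\mathfrak{b}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Almost linear actions]{Almost linear actions and moderate ramification}
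\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorenzini and Schr\"oer found a normal form for those wild $\ZZ/p\ZZ$-actions on $k[[u_1,\dots,u_n]]$ which are ramified precisely at the origin and satisfy five axioms. We show that a single numerical equality is necessary and sufficient for this normal form. The proof rests on a structure theorem for the larger class of almost linear actions: these actions and their quotients are cut out of a linear model by invariant equations. As a consequence, we obtain minimal generators for the invariants of every moderately ramified action, in every dimension. When all Jordan blocks on the cotangent space have size $p-1$, every action is almost linear and has an explicit normal form, and no other Jordan type has this property. For $p=2$, Artin's normal form extends to all involutions whose fixed scheme is a complete intersection.
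\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local study of quotients of smooth varieties by finite groups leads to actions of a finite group $G$ on a power series ring $A=k[[u_1,\dots,u_n]]$. If the order of $G$ is invertible in $k$, a change of coordinates makes the action linear. The situation is very different when $k$ has characteristic $p>0$ and $G=\langle\sigma\rangle$ has order $p$. In that case an action which is ramified precisely at the origin is not linear in any system of coordinates, and it is already a problem to write such actions down.

Artin \cite{Artin} solved this problem for $p=n=2$. Peskin \cite{Peskin} studied actions whose linear part is a single Jordan block, notably for $n=p-1$, by comparing them with a linear action in one more variable. For arbitrary $p$ and $n\geq 2$, Lorenzini and Schr\"oer \cite{LS} singled out the \emph{moderately ramified} actions by five axioms, which concern a Galois extension, its inertia groups, and torsors under certain finite flat group schemes. Their main structure theorem says that such an action is given by
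\begin{equation}\label{MR}
A=k[[x_1,\dots,x_n]][u_1,\dots,u_n]/(u_i^p-\alpha_i^{p-1}u_i-x_i)_{1\leq i\leq n},
\end{equation}
with $\sigma(x_i)=x_i$ and $\sigma(u_i)=u_i+\alpha_i$, for some system of parameters $\alpha_1,\dots,\alpha_n$ of $k[[x_1,\dots,x_n]]$. They verified the axioms for $p=n=2$, provided that $k$ has no separable quadratic extension. They also proved that $A^G$ is quasi-Gorenstein for moderately ramified actions, and found generators of $A^G$ for $n=2$, and for $n=3$ when the $\alpha_i$ are polynomials. In higher dimension, Schilson \cite{Schilson} computed the invariants of certain diagonal actions on products of curves.

In this article we prove a structure theorem under one hypothesis, which is weaker than moderate ramification. Suppose that $\sigma$ has Jordan blocks of sizes $d_1,\dots,d_r$ on the cotangent space. We call the action \emph{almost linear} if a generator of the $i$-th block lifts to an element of $A$ annihilated by $(\sigma-1)^{d_i+1}$, for each $i$. Theorem \ref{structure} shows that this happens if and only if $\Spec A$ is cut out of a linear representation by invariant equations. In that case $r$ equations suffice, they also cut $\Spec A^G$ out of the linear quotient, and $A^G$ is quasi-Gorenstein.

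The hypothesis is empty when all $d_i$ equal $p-1$. We show in \ref{normal form} that \emph{every} action of this type which is ramified precisely at the origin has the form
$$
A=k[[\,y_{ij}\mid 1\leq i\leq r,\ j\in\ZZ/p\ZZ\,]]\Big/
\Big(\sum_j y_{ij}-\alpha_i\big(\prod_j y_{1j},\dots,\prod_j y_{rj}\big)\Big)_{1\leq i\leq r},
$$
with $\sigma(y_{ij})=y_{i,j+1}$. In particular, for $p=2$ all five axioms can be dropped, in every dimension and over every field. In characteristic two it is even enough to assume that the fixed scheme is a complete intersection (\ref{involutions}).

For arbitrary $p$ we determine exactly when the normal form \eqref{MR} exists. Let $\ell$ be the length of the fixed scheme, and let $\nu$ be the dimension of the span of the norms in $A/(\sigma-1)A$. According to Theorem \ref{criterion}, \emph{every action ramified precisely at the origin satisfies}
$$
\ell\leq p^n\nu,
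$$
\emph{with equality if and only if it is moderately ramified}. For odd $p$ there are almost linear actions with trivial linear part for which the inequality is strict (\ref{example}). We give minimal generators of $A^G$ for all almost linear actions with trivial linear part, and thus for all moderately ramified actions (\ref{generators}).

One would like such a description for all actions ramified precisely at the origin. Theorem \ref{optimal} shows that this is impossible: as soon as one $d_i$ differs from $p-1$, there is an action of type $(d_1,\dots,d_r)$ which is not almost linear. We do not classify these remaining actions, which exist only for odd $p$.

The idea of comparing with a linear model is taken from \cite{Peskin} and from \cite{LS}, Section 8, and we claim no novelty for the case $r=1$ of the normal form displayed above. We also use the familiar device of splitting off the norms by bounding exponents by $p-1$ (\cite{HK}, \cite{SW}, \cite{Schilson}). The main new step is Proposition \ref{key}, which produces invariant equations without assuming that any exist.

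\medskip
The article proceeds as follows. Almost linear actions are defined in Section \ref{almost linear}, and the structure theorem is proved in Section \ref{equations}, apart from the assertion on the canonical class. Section \ref{normal forms} simplifies the equations by changes of coordinates. Section \ref{moderate} contains the numerical criterion. Section \ref{invariants} deals with generators and the canonical class, and Section \ref{larger} with involutions whose fixed scheme may have positive dimension.

\section{Almost linear actions}\label{almost linear}

Throughout, $A$ is a complete regular local ring of dimension $n\geq2$ and characteristic $p>0$, with maximal ideal $\maxid$ and an arbitrary field of representatives $k$. The group $G=\langle\sigma\rangle$ of order $p$ acts faithfully on $A$ by $k$-automorphisms. On any $k$-algebra with $G$-action we write
$$
\delta:=\sigma-1,\qquad \Tr:=\sum_{j=0}^{p-1}\sigma^j=\delta^{p-1},\qquad N(g):=\prod_{j=0}^{p-1}\sigma^j(g).
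$$
Then $\delta^p=0$ and $\delta(gh)=g\delta(h)+\delta(g)\sigma(h)$. The indecomposable $k[G]$-modules are the $V_d:=k[G]/(\delta^d)$ with $1\leq d\leq p$. The action on $A$ has \emph{type} $(d_1,\dots,d_r)$ if $\maxid/\maxid^2\simeq V_{d_1}\oplus\dots\oplus V_{d_r}$.

\begin{emp}\label{fixed ideal}
Let $I\subset\maxid$ be the ideal generated by $\delta(A)$, which defines the fixed scheme. It is generated by the images under $\delta$ of any regular system of parameters. Since $\delta(\maxid^2)\subset\maxid I$, we obtain a $k$-linear surjection
\begin{equation}\label{cotangent}
\delta:\maxid/\maxid^2\lra I/\maxid I.
\end{equation}
The action is \emph{ramified precisely at the origin} if $I$ is $\maxid$-primary. Then $I$ needs $n$ generators, so \eqref{cotangent} is bijective. Moreover, $A^G$ is a complete normal noetherian local ring, and $\Spec A\to\Spec A^G$ is finite and is a $G$-torsor away from the closed point (\cite{LS}, Proposition 3.2). Hence the kernel and cokernel of $\Tr:A/\delta(A)\to A^G$ have finite length.
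\end{emp}

\begin{emp}\label{recall MR}
We shall not need the five axioms of \cite{LS} themselves. We only use that an action is moderately ramified if and only if it has the form \eqref{MR} for some system of parameters $\alpha_1,\dots,\alpha_n$ (\cite{LS}, Theorems 6.11 and 6.19). In that presentation $x_i=N(u_i)$.
\end{emp}

\begin{definition}\label{definition}
An action ramified precisely at the origin is \emph{almost linear} if there are a decomposition $\maxid/\maxid^2=V_{d_1}\oplus\dots\oplus V_{d_r}$ and elements $v_1,\dots,v_r\in\maxid$ such that the class of $v_i$ generates the summand $V_{d_i}$, and
$$
\delta^{d_i+1}(v_i)=0,\qquad 1\leq i\leq r.
$$
\end{definition}

For any lifts $v_i$ of generators, the $\delta^j(v_i)$ with $0\leq j<d_i$ form a regular system of parameters. By \eqref{cotangent}, the $\delta^j(v_i)$ with $1\leq j\leq d_i$ generate $I$ minimally. In particular $\delta^{d_i}(v_i)\neq0$. So $d_i\leq p-1$, and the exponent in the definition is the smallest one possible.

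Moderately ramified actions are almost linear of type $(1,\dots,1)$. Since $\delta^p=0$, every action of type $(p-1,\dots,p-1)$ that is ramified precisely at the origin is almost linear. For $p=2$ no other type occurs.

\begin{emp}\label{model}
Given integers $1\leq d_1,\dots,d_r\leq p-1$ and $s\geq0$, the \emph{linear model} is the power series ring
$$
B:=k[[\,u_{ij},\,w_1,\dots,w_s\mid 1\leq i\leq r,\ 0\leq j\leq d_i\,]],
$$
with the linear $G$-action for which $\delta(u_{ij})=u_{i,j+1}$ if $j<d_i$, and the other variables are invariant. Put
$$
u_i:=u_{i0},\qquad a_i:=u_{id_i},\qquad x_i:=N(u_i).
$$
Let $c_1,\dots,c_m$ be the variables $u_{ij}$ with $j\geq1$, numbered so that $c_i=u_{i1}$ for $i\leq r$. They generate the ideal $\ideala$ of the fixed scheme, and $B/\ideala=k[[u,w]]$, where $u=(u_1,\dots,u_r)$. Since $x_i\equiv u_i^p$ modulo $\ideala$, the subring
$$
R:=k[[x_1,\dots,x_r,w_1,\dots,w_s]]\subset B^G
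$$
maps isomorphically onto $k[[u_1^p,\dots,u_r^p,w]]\subset B/\ideala$. The variables $w_j$ are needed only for Section \ref{larger}, and \emph{we take $s=0$ unless the contrary is stated}.
\end{emp}

\begin{theorem}\label{structure}
Suppose that the action on $A$ is ramified precisely at the origin and has type $(d_1,\dots,d_r)$. Let $B$ be the corresponding linear model. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item The action is almost linear.
\item There are $F_1,\dots,F_r\in B^G\cap\maxid_B^2$ and an equivariant isomorphism
$$
A\simeq B/(a_1-F_1,\dots,a_r-F_r).
$$
\item The ring $A$ is equivariantly isomorphic to the quotient of a power series ring with linear $G$-action by an ideal generated by invariants.
\end{enumerate}
For any presentation as in {\rm (ii)}, the $a_i-F_i$ form a regular sequence in $B^G$, and
$$
A^G\simeq B^G/(a_1-F_1,\dots,a_r-F_r).
$$
Moreover, $A^G$ is then quasi-Gorenstein, and $p^r$ divides the length of $A/I$.
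\end{theorem}

The proof is given in \ref{proof structure} and \ref{canonical}.

\begin{emp}\label{converse}
Conversely, take any $F_1,\dots,F_r\in B^G\cap\maxid_B^2$, with images $\overline F_i$ in $B/\ideala$. Then $B/(a_1-F_1,\dots,a_r-F_r)$ is regular, with an action of type $(d_1,\dots,d_r)$ whose fixed scheme is the spectrum of $k[[u]]/(\overline F_1,\dots,\overline F_r)$. This action is therefore ramified precisely at the origin if and only if the $\overline F_i$ form a system of parameters of $k[[u]]$. When all $F_i$ lie in $R$, this means that they form a system of parameters of $R$.
\end{emp}

\section{Invariant equations}\label{equations}

In this section $B$ is a linear model as in \ref{model}, with $s\geq0$ arbitrary. In general, a $G$-stable ideal of $B$ is not generated by invariants, and invariants of the quotient do not lift to $B$. We show that both difficulties disappear when the subscheme meets the fixed scheme properly. Below, $\epsilon$ runs through $\{0,\dots,p-1\}^r$, and $u^\epsilon:=u_1^{\epsilon_1}\cdots u_r^{\epsilon_r}$. These monomials form a basis of $B/\ideala$ over $R$.

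\begin{proposition}\label{key}
Let $\idealb\subset\maxid_B$ be a $G$-stable ideal such that $c_1,\dots,c_m$ is a regular sequence on $B/\idealb$.
\begin{enumerate}[\rm (i)]
\item The image $\overline\idealb$ of $\idealb$ in $B/\ideala$ equals $\bigoplus_\epsilon Ju^\epsilon$ for some ideal $J\subset R$.
\item There is a $G$-stable $k$-subspace $L\subset B$ with $B=L\oplus\idealb$.
\item The ideal $\idealb$ is generated by invariants.
\end{enumerate}
\end{proposition}

\proof
Let $\pi:B\to C:=B/\idealb$ be the projection. By hypothesis, the associated graded ring of $C$ with respect to $\ideala C$ is the polynomial ring $(C/\ideala C)[c_1,\dots,c_m]$.

(i) Let $g\in\idealb$, and write $g\equiv g_0+\sum_jg_jc_j$ modulo $\ideala^2$, with $g_0,\dots,g_m\in k[[u,w]]$. Taylor's formula and the product rule for $\delta$ give
$$
\delta(g)\equiv\sum_{i=1}^r\frac{\partial g_0}{\partial u_i}\,c_i+\sum_{j=1}^m g_j\,\delta(c_j)\pmod{\ideala^2}.
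$$
Each $\delta(c_j)$ is either zero or one of $c_{r+1},\dots,c_m$. Now $\pi(\delta(g))=0$, and $\ideala C/\ideala^2C$ is free over $C/\ideala C$ with basis $c_1,\dots,c_m$. Looking at the coefficients of $c_1,\dots,c_r$, we find that $\partial g_0/\partial u_i\in\overline\idealb$. Thus $\overline\idealb$ is stable under all $\partial/\partial u_i$.

Let $h=\sum h_\epsilon u^\epsilon\in\overline\idealb$, with $h_\epsilon\in k[[u_1^p,\dots,u_r^p,w]]$. If $\epsilon$ has maximal total degree among the indices with $h_\epsilon\neq0$, then $(\partial/\partial u)^\epsilon h=\epsilon!\,h_\epsilon$, and so $h_\epsilon\in\overline\idealb$. After subtracting $h_\epsilon u^\epsilon$ and repeating the argument, we see that all coefficients of $h$ lie in $\overline\idealb$. This proves (i), with $J$ the preimage of $\overline\idealb$ in $R$.

(ii) Choose a $k$-subspace $P\subset R$ with $R=P\oplus J$. By (i), the subspace $E:=\bigoplus_\epsilon Pu^\epsilon$ of $B$ maps bijectively onto $C/\ideala C$. Define
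$$
L:=\Big\{\sum_{\gamma\in\NN^m}e_\gamma c^\gamma\ \Big|\ e_\gamma\in E\Big\}\subset B.
$$
The ring $C$ is $\ideala C$-adically complete. In view of its associated graded ring, each of its elements is the image of such a series for exactly one family $(e_\gamma)$. Hence $B=L\oplus\idealb$. The elements of $P$ are invariant, and $\sigma(u^\epsilon c^\gamma)$ is a $k$-linear combination of monomials $u^{\epsilon'}c^{\gamma'}$ with $\epsilon'_i\leq\epsilon_i$ for all $i$ and $|\gamma'|\geq|\gamma|$. It follows that $\sigma(L)\subset L$.

(iii) Let $\alpha\in J$, and write $\alpha=l+g$ with $l\in L$ and $g\in\idealb$. Since $\alpha$ is invariant and the decomposition in (ii) is $G$-stable, $g$ is invariant. We have $\pi(l)=\pi(\alpha)\in\ideala C$. So the coefficient $e_0$ of $l$ vanishes, whence $l\in\ideala$ and $g\equiv\alpha$ modulo $\ideala$.

Let $\idealb'$ be the ideal generated by $\idealb\cap B^G$. By (i) and the preceding paragraph, $\idealb'+\ideala=\idealb+\ideala$. Therefore $\idealb=\idealb'+(\ideala\cap\idealb)$. The module
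$$
(\ideala\cap\idealb)/\ideala\idealb=\Tor_1^B(B/\ideala,C)
$$
is the first Koszul homology of $c_1,\dots,c_m$ on $C$, and thus vanishes. Hence $\idealb=\idealb'+\ideala\idealb$, and Nakayama's Lemma gives $\idealb=\idealb'$.
\qed

\begin{corollary}\label{base change}
In the situation of Proposition {\rm\ref{key}}, suppose that $\idealb$ is generated by invariants $f_1,\dots,f_t$ which form a regular sequence in $B$. Then they form a regular sequence in $B^G$, and the natural map
$$
B^G/(f_1,\dots,f_t)B^G\lra(B/\idealb)^G
$$
is bijective.
\end{corollary}

\proof
The associated graded ring of $B$ with respect to $\idealb$ is a polynomial ring over $B/\idealb$ in the classes of the $f_i$. So every element of $B$ has a unique expansion $\sum_{\gamma\in\NN^t}l_\gamma f^\gamma$ with $l_\gamma\in L$. By uniqueness, the element is invariant if and only if all $l_\gamma$ lie in $L^G$. Thus $(f_1,\dots,f_j)B^G$ consists of the invariant series with $l_\gamma=0$ whenever $\gamma_1=\dots=\gamma_j=0$. Multiplication by $f_{j+1}$ shifts the coefficients, and is therefore injective modulo this ideal. For $j=t$ the quotient is identified with $L^G$, which maps bijectively onto $(B/\idealb)^G$.
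\qed

\begin{emp}\label{proof structure}
\emph{Proof of Theorem \ref{structure}, except for the quasi-Gorenstein property.}
Assume (i). Then $u_{ij}\mapsto\delta^j(v_i)$ defines an equivariant surjection $B\to A$. Let $\idealb$ be its kernel. The images of the $c_j$ are $n$ elements generating the $\maxid$-primary ideal $I$, so they form a regular sequence. By \ref{key}, the ideal $\idealb$ is generated by invariants. The linear parts of the elements of $\idealb$ make up the kernel of $\maxid_B/\maxid_B^2\to\maxid/\maxid^2$, which has basis $a_1,\dots,a_r$. Consequently there are invariants $f_i=a_i-F_i$ in $\idealb$ with $F_i\in\maxid_B^2$. The ring $B/(f_1,\dots,f_r)$ is regular of dimension $n$ and surjects onto $A$, so it equals $A$. This proves (ii), which clearly implies (iii).

Assume (iii), and let $W$ be the space of linear forms in the given power series ring. The kernel of the surjection $W\to\maxid/\maxid^2$ is spanned by linear parts of invariants, and hence lies in $W^G$. If $v\in W$ lifts a generator of $V_{d_i}$, then $\delta^{d_i}(v)$ belongs to this kernel, so that $\delta^{d_i+1}(v)=0$. This gives (i).

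For any presentation as in (ii), the $c_j$ again map to $n$ generators of $I$. The assertions on $B^G$ therefore follow from \ref{base change}. By \ref{key} (i), the length of $A/I$ is $p^r\dim_k(R/J)$.
\qed
\end{emp}

\section{Normal forms}\label{normal forms}

We now simplify the equations of Theorem \ref{structure} degree by degree, in the manner of Poincar\'e and Dulac. Let $B$ be a linear model with $d_1=\dots=d_r=d$ and $s\geq0$. We call a $k$-subspace of $B$ \emph{graded} if it is the product of subspaces of the spaces of homogeneous forms. Such a subspace is closed. Examples are $B^G$, $R$, $\Tr(B)$ and $R+\Tr(B)$.

\begin{lemma}\label{normalization}
Let $R\subset Q\subset T\subset B^G$ be graded subspaces. Assume that $T$ is stable under all equivariant $k$-automorphisms of $B$, and that every homogeneous element of $T$ lies in $Q+\delta^d(B)$. Let $f_i\in a_i+T$, for $1\leq i\leq r$, be such that the linear part of $f_i-a_i$ involves only $w_1,\dots,w_s$. Then there is an equivariant $k$-automorphism $\varphi$ of $B$, with the identity as linear part, such that $\varphi(f_i)\in a_i+Q$ for all $i$.
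\end{lemma}

\proof
Suppose that the components of degree less than $e$ of all $f_i-a_i$ lie in $Q$. This is true for $e=2$. Write the component of degree $e$ as $q_i+\delta^d(h_i)$, with $q_i\in Q$ and $h_i\in B$ homogeneous of degree $e$. Then $\delta^d(h_i)\in T\subset B^G$, so $\delta^{d+1}(h_i)=0$. Hence the substitution
$$
\varphi_e(u_{ij}):=u_{ij}-\delta^j(h_i),\qquad\varphi_e(w_j):=w_j
$$
is an equivariant automorphism. We have
$$
\varphi_e(f_i)=a_i-\delta^d(h_i)+\varphi_e(f_i-a_i)\in a_i+T.
$$
The map $\varphi_e$ fixes the linear part of $f_i-a_i$, and changes elements of $\maxid_B^2$ only by elements of $\maxid_B^{e+1}$. So $\varphi_e(f_i)$ agrees with $f_i$ in degrees less than $e$, and has component $q_i$ in degree $e$. Replace $f_i$ by $\varphi_e(f_i)$ and continue. Since $\varphi_e$ is the identity modulo $\maxid_B^e$, the compositions $\varphi_e\circ\dots\circ\varphi_2$ converge to the required automorphism.
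\qed

\medskip
We shall apply the lemma to three pairs $Q\subset T$.

\begin{emp}\label{first pair}
Suppose that $d=p-1$. The $y_{ij}:=\sigma^j(u_i)$, together with $w_1,\dots,w_s$, are coordinates which are permuted by $G$, and
$$
a_i=\sum_jy_{ij},\qquad x_i=\prod_jy_{ij}.
$$
The homogeneous invariants are spanned by orbit sums of monomials. An invariant monomial lies in $R$, and any other orbit sum is a trace. So the lemma applies to $Q=R$ and $T=B^G$.
\end{emp}

\begin{emp}\label{second pair}
Suppose that $d=1$ and $s=0$. Then $x_i=u_i^p-a_i^{p-1}u_i$, and
\begin{equation}\label{B free}
B=k[[x_1,\dots,x_r,a_1,\dots,a_r]][u_1,\dots,u_r]/(u_i^p-a_i^{p-1}u_i-x_i)_{1\leq i\leq r}.
\end{equation}
By Campbell and Hughes \cite{CH}, the algebra of polynomial invariants is generated by the $a_i$, the $x_i$, and the elements
$$
z_{ij}:=a_iu_j-a_ju_i\quad(i<j),\qquad \Tr(u^\epsilon)\quad(0\leq\epsilon_i\leq p-1,\ |\epsilon|>2p-2).
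$$
By Shank and Wehlau (\cite{SW}, Corollary 4.4) this generating set is minimal, so it gives a basis of the cotangent space of $B^G$; see also \cite{LS}, Proposition 8.1. Now $B^G\cap\delta(B)$ is an ideal of $B^G$ that contains the $a_i$ and all traces. So the lemma applies to $T=B^G$ and the closed subalgebra $Q$ generated by the $x_i$ and the $z_{ij}$.
\end{emp}

\begin{emp}\label{third pair}
For any commutative $k$-algebra $C$ with $G$-action, the norm induces a ring homomorphism $C\to C^G/\Tr(C)$. Indeed, $N(g+h)-N(g)-N(h)$ is a sum indexed by the non-empty proper subsets of $G$, and $G$ permutes these subsets freely. This homomorphism annihilates $\delta(C)$, because $N(\sigma(g))=N(g)$.

Suppose again that $d=1$ and $s=0$, and consider the closed subring $T:=R+\Tr(B)$. By the above, $T$ contains the norm of every polynomial, and hence of every element of $B$. An equivariant automorphism $\varphi$ preserves $\Tr(B)$ and sends $x_i$ to $N(\varphi(u_i))$, so it preserves $T$. As $\Tr(B)\subset\delta(B)$, the lemma applies to this $T$ and $Q=R$.
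\end{emp}

\begin{theorem}\label{normal form}
Suppose that the action on $A$ is ramified precisely at the origin.
\begin{enumerate}[\rm (a)]
\item If it has type $(p-1,\dots,p-1)$, with $r$ entries, then there is a system of parameters $\alpha_1,\dots,\alpha_r$ of $k[[x_1,\dots,x_r]]$ such that $A$ is equivariantly isomorphic to
$$
k[[\,y_{ij}\mid 1\leq i\leq r,\ j\in\ZZ/p\ZZ\,]]\big/\big(\textstyle\sum_jy_{ij}-\alpha_i(x_1,\dots,x_r)\big)_{1\leq i\leq r},
$$
where $x_i=\prod_jy_{ij}$ and $\sigma(y_{ij})=y_{i,j+1}$. Every system of parameters occurs.
\item If it is almost linear of type $(1,\dots,1)$, then the $F_i$ in Theorem {\rm\ref{structure}} can be chosen to be power series in the elements $x_j$ and $z_{jl}$.
\end{enumerate}
\end{theorem}

\proof
In both cases the action is almost linear. Apply Lemma \ref{normalization} to the equations $f_i=a_i-F_i$ of Theorem \ref{structure}, using \ref{first pair} for (a) and \ref{second pair} for (b). The statements on systems of parameters follow from \ref{converse}.
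\qed

\begin{corollary}\label{p=2}
If $p=2$, then every action ramified precisely at the origin is moderately ramified.
\end{corollary}

\proof
The type is $(1,\dots,1)$. By \eqref{B free}, the normal form in \ref{normal form} (a) is \eqref{MR}.
\qed

\medskip
For $n=2$, this removes the hypothesis on $k$ in \cite{LS}, Proposition 6.20, a point left open in Remark 7.8 of that article.

\section{A criterion for moderate ramification}\label{moderate}

Assume in this section that the action on $A$ is ramified precisely at the origin. Let $\ell$ be the length of $A/I$. Let $\nu$ be the dimension of the $k$-subspace of $A/\delta(A)$ spanned by the classes of the norms $N(g)$, $g\in A$. Neither number involves a choice of coordinates.

\begin{theorem}\label{criterion}
The number $\nu$ is finite, and $\ell\leq p^n\nu$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item The action is moderately ramified, that is, it has the form \eqref{MR}.
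\item We have $\ell=p^n\nu$.
\item The ideal $I$ is generated by elements of $\delta(A)$ which are $k$-linear combinations of norms.
\end{enumerate}
\end{theorem}

\proof
The ideal $A^G\cap\delta(A)$ of $A^G$ is proper and contains $\Tr(A)$. By \ref{fixed ideal}, the quotient $\Lambda:=A^G/(A^G\cap\delta(A))$ is a local Artin ring. It is a subspace of $A/\delta(A)$. By \ref{third pair}, the norm defines a local homomorphism $A\to\Lambda$, which necessarily annihilates a power of $\maxid$.

Choose any regular system of parameters $t_1,\dots,t_n$ of $A$. The span of the norms in $\Lambda$ is then the $k$-subalgebra generated by the $N(t_i)$. Write it as $k[X_1,\dots,X_n]/J$. The ideal $J$ is $(X_1,\dots,X_n)$-primary, of finite colength $\nu$. Consider the following ideals of $A$:
$$
I':=\big(\alpha(t_1^p,\dots,t_n^p)\mid\alpha\in J\big),\qquad
I'':=\big(\alpha(N(t_1),\dots,N(t_n))\mid\alpha\in J\big).
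$$
The displayed generators of $I''$ lie in $\delta(A)$, so $I''\subset I$. Since $\sigma^j(t_i)\equiv t_i$ modulo $I$, we have $N(t_i)\equiv t_i^p$ modulo $\maxid I$. Hence
$$
I'+\maxid I=I''+\maxid I\subset I.
$$
The ring $A$ is free of rank $p^n$ over $k[[t_1^p,\dots,t_n^p]]$, so $A/I'$ has length $p^n\nu$. This proves the inequality. Equality holds if and only if $I'=I$, and by Nakayama's Lemma this is equivalent to $I''=I$.

(i)$\Rightarrow$(ii): Take for $t_i$ the parameters $u_i$ in \eqref{MR}. The ideal $(\alpha_1,\dots,\alpha_n)$ of $k[[x_1,\dots,x_n]]$ is contained in $\delta(A)$, because $\rho\alpha_i=\delta(\rho u_i)$ for invariant $\rho$. Having finite colength, it is generated by polynomials in the $x_i=N(u_i)$. These polynomials belong to $J$, and their values generate $I$. Thus $I''=I$.

(ii)$\Rightarrow$(iii): The generators of $I''=I$ have the required form, since a product of norms is a norm.

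(iii)$\Rightarrow$(i): By \ref{p=2} we may assume that $p$ is odd. Among the given generators of $I$ we select a minimal system, and write it as $\delta(v_1),\dots,\delta(v_n)$ with $v_i\in\maxid$. Since \eqref{cotangent} is bijective, the $v_i$ form a regular system of parameters. Linear combinations of norms are invariant, so $\delta^2(v_i)=0$. Let $B$ be the linear model with $r=n$ and $d=1$. We obtain an equivariant surjection $B\to A$ with $u_i\mapsto v_i$ and $a_i\mapsto\delta(v_i)$.

Every norm in $A$ is the image of a norm in $B$. By \ref{third pair}, the kernel therefore contains elements $f_i=a_i-F_i$ with $F_i\in R+\Tr(B)$. The $F_i$ have no constant term. They have no linear term either, because the $x_j$ have degree $p$, and $\Tr=\delta^{p-1}$ annihilates the linear forms when $p\geq3$. As in \ref{proof structure}, we get $A=B/(f_1,\dots,f_n)$. Lemma \ref{normalization}, for the pair in \ref{third pair}, allows us to assume that $F_i\in R$. By \ref{converse} the $F_i$ then form a system of parameters of $R$, and \eqref{B free} shows that $A$ has the form \eqref{MR}.
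\qed

\begin{example}\label{example}
For every odd $p$ and every $n\geq2$, there is an almost linear action of type $(1,\dots,1)$ which is not moderately ramified. Let $B$ be the linear model with $r=n$ and $d=1$, and put
$$
A:=B/(a_1-x_1-z_{12},\ a_2-x_2,\ \dots,\ a_n-x_n).
$$
Then $A/I=k[[u]]/(u_1^p,\dots,u_n^p)$, so $\ell=p^n$. In the proof of \ref{key} we may take $P=k$. The resulting subspace $L=\bigoplus_\epsilon k[[a_1,\dots,a_n]]u^\epsilon$ contains $z_{12}$, and maps isomorphically onto the $G$-module $A$. So if the image of $z_{12}$ were in $\delta(A)$, then $z_{12}$ would lie in $\delta(B)$.

The action on $B$ preserves the degree in each pair of variables $(u_i,a_i)$. In the multidegree of $z_{12}=a_1u_2-a_2u_1$, the image of $\delta$ is spanned by $a_1u_2+a_2u_1$ and $a_1a_2$. As $p$ is odd, it does not contain $z_{12}$. Thus the class of $x_1=a_1-z_{12}$ in $\maxid/\delta(A)$ is non-zero, and the norms $1$ and $x_1$ are linearly independent in $A/\delta(A)$. Hence $\nu\geq2$, and $\ell<p^n\nu$.
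\end{example}

\section{Generators and canonical class}\label{invariants}

We keep the assumption that the action on $A$ is ramified precisely at the origin. For moderately ramified actions, the next theorem is contained in \cite{LS} when $n=2$ (Theorem 7.7), and when $n=3$ and the $\alpha_i$ are polynomials (Theorem 8.5). Proposition 8.4 of \cite{LS} derives it for moderately ramified actions in any dimension from the hypothesis that the $a_i-\alpha_i$ form a regular sequence in $B^G$. By Theorem \ref{structure}, that hypothesis always holds.

\begin{theorem}\label{generators}
Suppose that the action is almost linear of type $(1,\dots,1)$, for example moderately ramified, and choose a presentation as in {\rm\ref{structure} (ii)}. Then the maximal ideal of $A^G$ is minimally generated by the images of the elements $x_i$, $z_{ij}$ and $\Tr(u^\epsilon)$ listed in {\rm\ref{second pair}}. In particular,
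$$
\edim(A^G)=n+\binom n2+p^n-\binom{2p+n-2}{n}+n\binom{p+n-2}{n}.
$$
For $n=2$, the rings $A^G$ that arise are exactly the hypersurfaces
$$
k[[x,y,z]]/(z^p-(ab)^{p-1}z-a^py+b^px),
$$
where $a,b\in k[[x,y,z]]$ reduce modulo $z$ to a system of parameters of $k[[x,y]]$.
\end{theorem}

\proof
By Theorem \ref{structure}, the cotangent space of $A^G$ is the quotient of that of $B^G$ by the classes of the $a_i-F_i$. Since $F_i$ has no linear term, its class is a combination of the basis elements in \ref{second pair} other than $a_1,\dots,a_n$. These other elements therefore form a basis of the quotient. There are $\binom{2p+n-2}{n}$ tuples $\epsilon\in\NN^n$ with $|\epsilon|\leq2p-2$. At most one entry of such a tuple exceeds $p-1$, and this happens for $n\binom{p+n-2}{n}$ of them. The formula follows.

Let $n=2$, and put $z:=z_{12}$. From $u_i^p=x_i+a_i^{p-1}u_i$ we get
$$
z^p-(a_1a_2)^{p-1}z-a_1^px_2+a_2^px_1=0.
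$$
The ring $B^G$ is generated by $z$ over $k[[x_1,x_2,a_1,a_2]]$, and has rank $p$ over this subring by \eqref{B free}. So this is the only relation. The last assertion now follows from \ref{structure}, \ref{converse} and \ref{normal form} (b).
\qed

\medskip
Theorem \ref{structure} likewise turns any presentation of $B^G$ into one of $A^G$. For $p=2$, the relations in $B^G$ were determined by Campbell and Wehlau \cite{CW}.

Recall that $A^G$ is \emph{quasi-Gorenstein} if its canonical module $K_{A^G}$ is free. Let $\omega_A$ be the module of continuous differential $n$-forms of $A$ over $k$, which is free of rank one. The following lemma is standard.

\begin{lemma}\label{volume}
The ring $A^G$ is quasi-Gorenstein if and only if $\omega_A$ has a $G$-invariant generator.
\end{lemma}

\proof
Write $H^n$ for local cohomology with support at the closed point. It is a right exact functor on $A^G$-modules. The kernel and cokernel of $\Tr:A/\delta(A)\to A^G$ have finite length, and $n\geq2$. Hence $H^n(A^G)\simeq H^n(A)/\delta H^n(A)$. The residue pairing does not depend on coordinates, and so identifies $\Hom_k(H^n(A),k)$ equivariantly with $\omega_A$ (see \cite{Kunz}). Therefore
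$$
K_{A^G}=\Hom_k(H^n(A^G),k)\simeq\omega_A^G.
$$
An invariant generator of $\omega_A$ is a basis of $\omega_A^G$ over $A^G$. Conversely, a basis element of $\omega_A^G$ generates $\omega_A$ away from the closed point, by Galois descent. Since $n\geq2$, it generates $\omega_A$.
\qed

\begin{emp}\label{canonical}
\emph{End of the proof of Theorem \ref{structure}.}
Write $A=B/\idealb$, where $\idealb$ is generated by the invariants $f_i=a_i-F_i$. The conormal sequence gives an equivariant isomorphism
$$
\omega_B\otimes_BA\simeq\omega_A\otimes_A\textstyle\bigwedge^r(\idealb/\idealb^2).
$$
The coordinate volume form of $B$ is invariant, because $\sigma$ acts linearly with determinant one. The generator $f_1\wedge\dots\wedge f_r$ is invariant as well. So $\omega_A$ has an invariant generator, and \ref{volume} applies.
\qed
\end{emp}

Surface quotients that are not Gorenstein are already noted in \cite{LS}, Remark 9.5. We now show that the type treated in \ref{normal form} (a) is the only one for which the conclusions of Theorem \ref{structure} hold unconditionally.

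\begin{theorem}\label{optimal}
Let $1\leq d_1,\dots,d_r\leq p-1$ be integers with sum $n\geq2$. Consider the actions on $A$ of type $(d_1,\dots,d_r)$ that are ramified precisely at the origin. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item We have $d_1=\dots=d_r=p-1$.
\item All these actions are almost linear.
\item All these actions have quasi-Gorenstein rings of invariants.
\end{enumerate}
\end{theorem}

\proof
It remains to show that (iii) implies (i). For $1\leq d\leq p-1$, a unipotent Jordan block of size $d+1$ defines an automorphism of order $p$ of projective $d$-space. On the completed local ring $k[[t_1,\dots,t_d]]$ at its fixed point, it is given by
$$
\sigma(t_j)=\frac{t_j+t_{j+1}}{1+t_1},\qquad\text{where }t_{d+1}:=0.
$$
This action has type $(d)$ and Jacobian determinant $(1+t_1)^{-(d+1)}$. The fixed scheme is defined by the elements $t_{j+1}-t_1t_j$, so its ring is $k[t_1]/(t_1^{d+1})$.

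Form the completed tensor product of these actions for $d=d_1,\dots,d_r$, with coordinates $t_{ij}$. It has type $(d_1,\dots,d_r)$, and
$$
A/I=k[t_{11},\dots,t_{r1}]/(t_{11}^{d_1+1},\dots,t_{r1}^{d_r+1}).
$$
In particular, it is ramified precisely at the origin. By (iii) and \ref{volume}, the form $g\bigwedge dt_{ij}$ is invariant for some unit $g$. Then
$$
\prod_{i=1}^r(1+t_{i1})^{-(d_i+1)}=g/\sigma(g)\equiv1\pmod I.
$$
Comparing linear terms in $A/I$, we see that $p$ divides each $d_i+1$.
\qed

\section{Involutions with larger fixed scheme}\label{larger}

In this last section $p=2$, and we no longer assume that the action is ramified precisely at the origin. The case $r=n$ of the following theorem is Corollary \ref{p=2}. For $r=1$, the regularity of $A^G$ is a result of Kir\'aly and L\"utkebohmert \cite{KL}.

\begin{theorem}\label{involutions}
Let $p=2$ and $1\leq r\leq n$. The ideal $I$ is generated by a regular sequence of length $r$ if and only if $A$ is equivariantly isomorphic to
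$$
R[u_1,\dots,u_r]/(u_i^2+\alpha_iu_i+x_i)_{1\leq i\leq r},\qquad\sigma(u_i)=u_i+\alpha_i,
$$
where $G$ acts trivially on $R=k[[x_1,\dots,x_r,w_1,\dots,w_{n-r}]]$, and $\alpha_1,\dots,\alpha_r\in\maxid_R$ is a regular sequence.
\end{theorem}

\proof
The displayed ring is free over $R$, and the ideal of its fixed scheme is generated by the $\alpha_i$. This gives one implication.

For the other, use \eqref{cotangent} to choose $v_1,\dots,v_r\in\maxid$ such that the $b_i:=\delta(v_i)$ generate $I$. The $v_i$ are linearly independent in $\maxid/\maxid^2$. The $b_i$ are invariant and form a regular sequence. Hence $\delta(I^e)\subset I^{e+1}$, and $\delta$ induces an operator $D$ of degree one on the polynomial ring
$$
\bigoplus_{e\geq0}I^e/I^{e+1}=(A/I)[b_1,\dots,b_r].
$$
It has the form $D=\sum b_i\partial_i$, where the $\partial_i$ are derivations of $A/I$ with $\partial_i(v_i)=1$, and $\partial_i(v_j)=0$ for $j\neq i$. The equation $D^2=0$ says that the $\partial_i$ commute and have square zero.

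Let $Z\subset A/I$ be the intersection of their kernels. The identity $g=\partial_i(v_ig)+v_i\partial_i(g)$, applied for one index after the other, shows that $A/I$ is free over $Z$ on the square-free monomials in $v_1,\dots,v_r$. Thus $D$ is the differential of the Koszul complex of $b_1,\dots,b_r$ over $Z[b_1,\dots,b_r]$. In particular, every cycle of positive degree in the $b_i$ is a boundary.

Let $g\in A$ lift an element of $Z$, so that $\delta(g)\in I^2$. If $\delta(g)\in I^e$ with $e\geq2$, then its class in $I^e/I^{e+1}$ is a cycle, hence a boundary. After changing $g$ by an element of $I^{e-1}$, we get $\delta(g)\in I^{e+1}$. Passing to the limit, we find that every element of $Z$ lifts to $A^G$. Since $I$ is generated by invariants, $\maxid$ is generated by the $v_i$ together with $\maxid\cap A^G$. We can therefore complete $v_1,\dots,v_r$ to a regular system of parameters by $s:=n-r$ invariants.

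These parameters define an equivariant surjection onto $A$ from the linear model $B$ with $d=1$ and $s$ additional variables. By \ref{key}, its kernel is generated by invariants. The kernel contains elements with linear parts $a_i-\lambda_i$, where $\lambda_i$ is a linear form in $u$ and $w$. So it contains invariants $f_i$ with these linear parts, and invariance forces $\lambda_i$ to involve only $w$. The ring $B/(f_1,\dots,f_r)$ is regular of dimension $n$, and hence equals $A$. By \ref{normalization} and \ref{first pair}, we may assume that $f_i=a_i-\alpha_i$ with $\alpha_i\in\maxid_R$. As in \eqref{B free}, this gives the stated presentation. The $\alpha_i$ generate $I$, so they form a regular sequence in $A$, and by faithful flatness also in $R$.
\qed

\end{document}
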